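\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand\bfb{{\mathbf{B}}}
\newcommand\bfk{{\mathbf{K}}}
\newcommand\rms{{\mathrm{s}}}
\newcommand\rma{{\mathrm{a}}}
\newcommand\rmi{{\mathrm{i}}}
\newcommand\fri{{\mathfrak{i}}}
\newcommand\tens{\otimes_{\tau}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[$s$-numbers of elementary operators]{A short proof of the
Anoussis--Felouzis--Todorov theorem on $s$-numbers of elementary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Anoussis, Felouzis and
Todorov. An elementary operator on a $C^*$-algebra has its $s$-numbers in a
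stable Calkin space as soon as its symbols, in some faithful representation,
have their singular numbers in that space; the converse is valid precisely for
those algebras whose ideal of compact elements has finite spectrum. The direct
part comes from one average against the Cauchy distribution. The same average
gives $\rma(A\tens B)\le s(A)\otimes s(B)$ for compact Hilbert space operators
and every tensor norm $\tau$, which replaces the constant $6.75$ of these
authors by $1$. The converse is proved without Timoney's description of compact
elementary operators.
\end{abstract}

\maketitle

\section*{introduction}

Two elements $a,b$ of a $C^*$-algebra $\cl A$ determine the multiplication
$M_{a,b}:x\mapsto axb$ on $\cl A$. Finite sums $\Phi=\sum_j M_{a_j,b_j}$ are
known as {\it elementary operators}, and the $a_j,b_j$ as {\it symbols} of
$\Phi$. The elements $a$ for which $M_{a,a}$ is a compact operator are the
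{\it compact elements} of $\cl A$. They form a closed two-sided ideal
$\cl K(\cl A)$, studied by Ylinen \cite{y1,y2}.

Compactness of an elementary operator is equivalent to the existence of compact
symbols. This is due to Fong and Sourour \cite{fs} for $\bfb(\cl H)$, to Mathieu
\cite{m} for prime $C^*$-algebras, and to Timoney \cite{ti} in general.
Anoussis, Felouzis and Todorov \cite{aft} found the quantitative form of this
equivalence. If the singular numbers of the symbols, in a faithful
representation, lie in a stable Calkin space, then so do the $s$-numbers of the
operator. The converse holds exactly when $\cl K(\cl A)$ has finite spectrum
\cite[Theorems 5.3 and 5.4]{aft}.

The proof in \cite{aft} starts from the inequality
$\rma(A\tens B)\le 6.75\,s(A)\otimes s(B)$, obtained by sorting singular numbers
into geometric blocks and applying a lemma of K\"onig \cite{ko}. The inequality
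is moved to $\bfk(\cl H)$ by the injective tensor product, to an ideal of
$\cl A$ by the structure theory of algebras of compact operators, and to
$\cl A$ by extension results for $M$-ideals. The converse rests on Timoney's
theorem and on the behaviour of Hilbert numbers under restriction. In this
paper we prove the full theorem with none of these tools.

Section \ref{s_prel} fixes the terminology.

In Section \ref{s_est} we write down, directly on $\cl A$, a finite rank
approximant of $M_{a,b}$ with the required error. The construction applies
equally to $A\tens B$, and gives the constant $1$ in both cases. It uses an
average of imaginary powers of the symbols. Such averages are a familiar device:
Bhatia, Davis and McIntosh \cite{bdm} solve operator equations by averaging
unitary groups, and Potapov and Sukochev \cite[Lemma 6]{ps} represent a bounded
ratio $\lambda/\mu$ as an integral of $\lambda^{\rmi y}\mu^{-\rmi y}$. Our
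observation is that the terms which such a formula gets wrong add up to an
operator of just the permitted rank.

In Section \ref{s_main} we prove the theorem. For the converse we pass to the
reduced atomic representation, as is done in \cite{ti} and \cite{aft}, and a
short density argument takes the place of Timoney's theorem. Two steps in this
section are borrowed. The recovery of the symbols from the action on rank one
operators goes back to \cite{fs} and was adapted to $s$-numbers in
\cite[Proposition 4.5]{aft}. The example for infinite spectrum is an $\ell_2$
version of the one in \cite[Theorem 5.4]{aft}. Both are proved here in full.

\section{calkin spaces and approximation numbers}\label{s_prel}

This section collects the definitions and three standard facts. Hilbert spaces
are complex and need not be separable. We write $\bfb(\cl X)$ and $\bfk(\cl X)$
for the bounded and the compact operators on $\cl X$, and $\xi^*\otimes\zeta$
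for the operator $\langle\,\cdot\,,\xi\rangle\zeta$. The singular numbers of a
compact Hilbert space operator $T$ form the sequence $s(T)$. Inequalities
between sequences are understood termwise.

For $\alpha,\beta\in c_0$, let $\alpha^\star$ and $\alpha\otimes\beta$ be the
decreasing rearrangements of $(|\alpha_j|)_j$ and of
$(|\alpha_j\beta_l|)_{j,l}$. A linear subspace $\fri\subseteq c_0$ is a
{\it Calkin space} if it contains every $\beta\in c_0$ such that
$\beta^\star\le\alpha^\star$ for some $\alpha\in\fri$. It is {\it stable} if
$\alpha\otimes\beta\in\fri$ for all $\alpha,\beta\in\fri$; an example is
$\ell_2$. When we write $s(T)\in\fri$, it is understood that $T$ is compact.

An {\it $s$-function} attaches to each bounded operator $T$ between Banach
spaces numbers $\|T\|=\rms_1(T)\ge\rms_2(T)\ge\dots\ge0$, in such a way that
$$\rms_n(S+T)\le\rms_n(S)+\|T\|,\qquad
\rms_n(RST)\le\|R\|\,\rms_n(S)\,\|T\|,$$
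that $\rms_n(T)=0$ for $\rank T<n$, and that $\rms_n$ takes the value $1$ at the
identity of $\ell_2^n$. The basic example is given by the
{\it approximation numbers}
$$\rma_n(T)=\inf\{\|T-F\|:\rank F<n\}.$$
For every $s$-function $\rms$ and every Calkin space $\fri$ the following hold.

\begin{enumerate}
\item[(a)] $\rms(T)\le\rma(T)$, and $\rms_n$ is norm continuous.
\item[(b)] $\rms(T)=s(T)$ for every compact operator $T$ on a Hilbert space.
\item[(c)] The operators $T\in\bfb(\cl X)$ with $\rma(T)\in\fri$ form a linear
space.
\end{enumerate}

Here (a) is immediate from the axioms and (b) is \cite[Theorem 11.3.4]{pi}.
For (c), note that $\rma_{2n-1}(S+T)\le\rma_n(S)+\rma_n(T)$, and that with
$\alpha$ the space $\fri$ contains
$$(\alpha_1,\alpha_1,\alpha_2,\alpha_2,\dots)
=(\alpha_1,0,\alpha_2,0,\dots)+(0,\alpha_1,0,\alpha_2,\dots).$$

\section{$s$-numbers of multiplications and tensor products}\label{s_est}

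Our aim in this section is a single estimate which covers $M_{a,b}$ and
$A\tens B$. Let $d\nu(y)=dy/(\pi(1+y^2))$ be the Cauchy probability measure on
$\mathbb R$. Its Fourier transform is $e^{-|x|}$; with $x=\log r$ this reads
\begin{equation}\label{cauchy}
\int r^{\rmi y}\,d\nu(y)=\min\{r,1/r\},\qquad r>0.
\end{equation}

\begin{theorem}\label{th_est}
Let $\cl A\subseteq\bfb(\cl H)$ be a $C^*$-algebra, $\cl X$ a Banach space and
$\Gamma:\cl A\times\cl A\to\bfb(\cl X)$ a bilinear map with
$\|\Gamma(u,v)\|\le\|u\|\|v\|$. Suppose that
$\rank\Gamma(u,v)\le\rank u\cdot\rank v$ whenever $u,v$ have finite rank. Then
$$\rma(\Gamma(a,b))\le s(a)\otimes s(b),\qquad a,b\in\cl A\cap\bfk(\cl H).$$
\end{theorem}

\begin{proof}
Collect equal singular numbers in the Schmidt expansions, and write
$$a=\sum_\lambda\lambda u_\lambda,\qquad b=\sum_\mu\mu v_\mu,$$
where $\lambda$ and $\mu$ run over the distinct non-zero singular numbers of $a$
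and $b$. The $u_\lambda$ are partial isometries with mutually orthogonal initial
spaces and mutually orthogonal ranges, and $\rank u_\lambda$ is the multiplicity
of $\lambda$. Since $\lambda$ is isolated in the spectrum of $|a|$, the operator
$u_\lambda=\lambda^{-1}a\chi_{\{\lambda\}}(|a|)$ belongs to $\cl A$. The same
applies to the $v_\mu$. Passing to partial sums does not increase singular
numbers, so by the continuity of $\rma_n$ we may assume that both sums are
finite.

Fix $n$ and $t>(s(a)\otimes s(b))_n$, and put
\begin{equation}\label{defR}
R=t\int t^{-\rmi y}\,
\Gamma\Big(\sum_\lambda\lambda^{\rmi y}u_\lambda,\
\sum_\mu\mu^{\rmi y}v_\mu\Big)\,d\nu(y).
\end{equation}
Both arguments of $\Gamma$ are partial isometries, so $\|R\|\le t$. Expanding,
and using (\ref{cauchy}) with $r=\lambda\mu/t$, we find
\begin{equation}\label{expR}
R=\sum_{\lambda,\mu}\min\Big\{\lambda\mu,\frac{t^2}{\lambda\mu}\Big\}\,
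\Gamma(u_\lambda,v_\mu).
\end{equation}
Compare this with
$\Gamma(a,b)=\sum_{\lambda,\mu}\lambda\mu\,\Gamma(u_\lambda,v_\mu)$. The terms
with $\lambda\mu\le t$ are the same, and therefore
\begin{align*}
\rank(\Gamma(a,b)-R)&\le\sum_{\lambda\mu>t}\rank u_\lambda\cdot\rank v_\mu\\
&=\big|\{(j,l):s_j(a)s_l(b)>t\}\big|<n.
\end{align*}
Hence $\rma_n(\Gamma(a,b))\le\|R\|\le t$.
\end{proof}

A {\it tensor norm} $\tau$ assigns a norm to each algebraic tensor product of
two Banach spaces, so that $\tau(x\otimes y)=\|x\|\|y\|$ and so that the induced
operators on the completions satisfy $\|A\tens B\|\le\|A\|\|B\|$.

\begin{corollary}\label{c_est}
\begin{enumerate}
\item Let $\pi$ be a faithful representation of a $C^*$-algebra $\cl A$, and
let $a,b\in\cl A$ have compact images under $\pi$. Then
$$\rma(M_{a,b})\le s(\pi(a))\otimes s(\pi(b)).$$
\item For $A,B\in\bfk(\cl H)$ and every tensor norm $\tau$,
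$$\rma(A\tens B)\le s(A)\otimes s(B).$$
In particular, a stable Calkin space which contains $s(A)$ and $s(B)$ contains
$\rms(A\tens B)$ for every $s$-function $\rms$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Identify $\cl A$ with $\pi(\cl A)$ and take $\Gamma(u,v)=M_{u,v}$. Each
$uxv$ vanishes on $\ker v$ and has range in $\ran u$, and the operators with
these two properties form a space of dimension $\rank u\cdot\rank v$.

(2) Take $\cl A=\bfb(\cl H)$ and $\Gamma(u,v)=u\tens v$. For $u,v$ of finite
rank, the range of this operator is $\ran u\otimes\ran v$.
\end{proof}

\begin{remark}
Although we shall not need it, the inequality in (2) is always an equality.
Let $t=(s(A)\otimes s(B))_n>0$, and write $A=\sum\lambda u_\lambda$,
$B=\sum\mu v_\mu$ as above. Let $E$ be the sum of the spaces
$\ran u_\lambda^*\otimes\ran v_\mu^*$ over the finitely many pairs with
$\lambda\mu\ge t$, so that $\dim E\ge n$. Define $R$ by (\ref{defR}), with
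$u_\lambda^*,v_\mu^*$ in place of $u_\lambda,v_\mu$, keeping only those
$\lambda$ and $\mu$ which occur in these pairs. By (\ref{expR}),
$R(A\tens B)x=t^2x$ for $x\in E$, whence $\|(A\tens B)x\|\ge t\|x\|$. Every
operator of rank less than $n$ annihilates a unit vector of $E$, so
$\rma_n(A\tens B)\ge t$.
\end{remark}

\section{Elementary operators and their symbols}\label{s_main}

We now turn to an arbitrary $C^*$-algebra $\cl A$. Its {\it spectrum} consists
of the unitary equivalence classes of its non-zero irreducible representations.
Choose one representation $(\rho_k,\cl H_k)$, $k\in I$, from each class. The
{\it reduced atomic representation} $\rho=\bigoplus_k\rho_k$ is faithful, and we
identify $\cl A$ with $\rho(\cl A)$. By Schur's lemma and the bicommutant
theorem, the weak operator closure of $\cl A$ is
$\cl M=\prod_k\bfb(\cl H_k)$. We regard each $\bfb(\cl H_k)$ as a direct summand
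of $\cl M$. Besides the Kaplansky density theorem we use two textbook facts
\cite[Theorem 2.4.9 and \S5.5]{mu}.

\begin{enumerate}
\item[(d)] An irreducible $C^*$-algebra of operators which contains one non-zero
compact operator contains all compact operators.
\item[(e)] For a closed two-sided ideal $\cl J$ of $\cl A$, restriction is a
bijection from $\{\rho_k:\rho_k(\cl J)\ne0\}$ onto the spectrum of $\cl J$.
\end{enumerate}

An elementary operator $\Phi$ on $\cl A$ extends, by its defining formula, to a
weak operator continuous map on $\cl M$, again denoted by $\Phi$. The extension
acts coordinatewise, and we write $\Phi_k$ for its restriction to
$\bfb(\cl H_k)$. Put
$$I_0=\{k\in I:\bfk(\cl H_k)\subseteq\cl A\}.$$

\begin{lemma}\label{l_block}
\begin{enumerate}
\item If $\Phi$ is a compact elementary operator on $\cl A$ and $\Phi_k\ne0$,
then $k\in I_0$.
\item The set $I_0$ is in bijection with the spectrum of $\cl K(\cl A)$.
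\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image under $\Phi$ of the unit ball of $\cl A$ lies in a norm compact
subset of $\cl A$. This subset is weak operator closed, so by Kaplansky's
theorem it also contains the image of the unit ball of $\cl M$. Thus
$\Phi(\cl M)\subseteq\cl A$.

The finite rank operators are weak operator dense in $\bfb(\cl H_k)$, so one of
them has a non-zero image $F$ under $\Phi_k$. Then $F$ has finite rank and lies
in $\cl A\cap\bfb(\cl H_k)$. By (d), $\rho_k(\cl A)\supseteq\bfk(\cl H_k)$.
Hence $\cl A$ contains
$$\cl AF\cl A=\rho_k(\cl A)F\rho_k(\cl A)\supseteq
\bfk(\cl H_k)F\,\bfk(\cl H_k).$$
The last set contains all rank one operators on $\cl H_k$, so $k\in I_0$.

(2) By (e) it is enough to see that $k\in I_0$ if and only if
$\rho_k(\cl K(\cl A))\ne0$. If $k\in I_0$, a rank one projection
$r\in\bfk(\cl H_k)$ satisfies $r\cl Ar=\mathbb Cr$, so it is a compact element
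with $\rho_k(r)\ne0$. If $a$ is a compact element with $\rho_k(a)\ne0$, then
$(M_{a,a})_k\ne0$, and $k\in I_0$ by (1).
\end{proof}

We can now prove the theorem of \cite{aft}.

\begin{theorem}\label{th_main}
Let $\cl A$ be a $C^*$-algebra, $\Phi$ an elementary operator on $\cl A$,
$\fri$ a stable Calkin space and $\rms$ an $s$-function.
\begin{enumerate}
\item If $\Phi=\sum_{j=1}^mM_{a_j,b_j}$, and a faithful representation $\pi$ of
$\cl A$ satisfies $s(\pi(a_j)),s(\pi(b_j))\in\fri$ for all $j$, then
$\rms(\Phi)\in\fri$.
\item If $\cl K(\cl A)$ has finite spectrum, $\Phi$ is compact and
$\rms(\Phi)\in\fri$, then $\Phi$ has symbols as in {\rm(1)}, with $\pi=\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Corollary \ref{c_est}(1) and stability give $\rma(M_{a_j,b_j})\in\fri$.
Then $\rma(\Phi)\in\fri$ by (c), and $\rms(\Phi)\in\fri$ by (a).

(2) By Lemma \ref{l_block}, the set $I_0$ is finite and
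$$\Phi(x)=\sum_{k\in I_0}\Phi_k(\rho_k(x)),\qquad x\in\cl A.$$
Fix $k\in I_0$ with $\Phi_k\ne0$, and write $\Phi_k=\sum_{j=1}^mM_{A_j,B_j}$
with $A_j,B_j\in\bfb(\cl H_k)$ and $m$ minimal. It suffices to show that
$s(A_j),s(B_j)\in\fri$. Indeed, these operators then lie in
$\bfk(\cl H_k)\subseteq\cl A$, and collecting them over the finitely many $k$
gives the required symbols.

For unit vectors $\xi,\eta\in\cl H_k$, compose $\Phi:\cl A\to\cl A$ with the
contractions
$$\cl H_k\to\cl A,\ \ \zeta\mapsto\xi^*\otimes\zeta,\qquad\text{and}\qquad
\cl A\to\cl H_k,\ \ x\mapsto\rho_k(x)\eta.$$
The result is the operator
$$T_{\xi,\eta}=\sum_{j=1}^m\langle B_j\eta,\xi\rangle A_j.$$
So $T_{\xi,\eta}$ is compact, and
$s(T_{\xi,\eta})=\rms(T_{\xi,\eta})\le\rms(\Phi)$ by (b). The minimality of $m$
makes the $B_j$ linearly independent, which means that the vectors
$(\langle B_j\eta,\xi\rangle)_{j=1}^m$ span $\mathbb C^m$. Each $A_j$ is thus a
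linear combination of operators $T_{\xi,\eta}$, and $s(A_j)\in\fri$ by (b)
and (c).

For the $B_j$, use instead the contractions $f\mapsto f(\cdot)\eta$ from the
dual space $\cl H_k^*$ to $\cl A$, and
$x\mapsto\langle\rho_k(x)\,\cdot\,,\xi\rangle$ from $\cl A$ to $\cl H_k^*$. The
composition is now the transpose of $\sum_j\langle A_j\eta,\xi\rangle B_j$.
Transposition preserves singular numbers and the $A_j$ are linearly independent,
so the same argument gives $s(B_j)\in\fri$.
\end{proof}

It remains to see that the hypothesis on the spectrum is necessary.

\begin{theorem}\label{th_fin}
For a $C^*$-algebra $\cl A$ the two conditions below are equivalent.
\begin{enumerate}
\item The spectrum of $\cl K(\cl A)$ is finite.
\item For every $s$-function $\rms$ and stable Calkin space $\fri$, each compact
elementary operator $\Phi$ on $\cl A$ with $\rms(\Phi)\in\fri$ can be written as
$\sum_{l=1}^mM_{a_l,b_l}$, where $s(\pi(a_l)),s(\pi(b_l))\in\fri$ for all $l$ and
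some faithful representation $\pi$.
\end{enumerate}
If {\rm(1)} fails, then {\rm(2)} fails for $\fri=\ell_2$ and every $\rms$.
\end{theorem}

\begin{proof}
Theorem \ref{th_main}(2) shows that (1) implies (2). Suppose that (1) fails. By
Lemma \ref{l_block}(2) we can choose distinct $k_1,k_2,\ldots\in I_0$, and rank
one projections $r_j\in\bfk(\cl H_{k_j})\subseteq\cl A$. Let
$c=\sum_jj^{-1/2}r_j\in\cl A$ and $\Phi=M_{c,c}$. Since $r_j\cl Ar_l=0$ for
$j\ne l$,
$$\Phi(x)=\sum_{j=1}^\infty\frac1j\,r_jxr_j.$$
Each term of this series is a rank one map of $x$, and the tail starting at
$j=n$ has norm at most $\|x\|/n$. So $\Phi$ is compact,
$\rms_n(\Phi)\le\rma_n(\Phi)\le1/n$, and $\rms(\Phi)\in\ell_2$.

Assume that $\Phi=\sum_{l=1}^mM_{a_l,b_l}$, with all $\pi(a_l),\pi(b_l)$
Hilbert--Schmidt for some faithful $\pi$. The $\pi(r_j)$ are non-zero
projections and $\|r_1+\dots+r_N\|=1$, so for every $N$
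$$\sum_{j=1}^N\frac1j\le\operatorname{tr}\pi\big(\Phi(r_1+\dots+r_N)\big)
\le\sum_{l=1}^m\|\pi(a_l)\|_2\,\|\pi(b_l)\|_2.$$
This contradicts the divergence of the harmonic series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aft} M. Anoussis, V. Felouzis and I. G. Todorov, {\it $s$-numbers of
elementary operators on $C^*$-algebras}, J. Operator Theory {\bf 66} (2011),
235--260. Results are numbered as in arXiv:0811.3848.

\bibitem{bdm} R. Bhatia, C. Davis and A. McIntosh, {\it Perturbation of spectral
subspaces and solution of linear operator equations}, Linear Algebra Appl.
{\bf 52/53} (1983), 45--67.

\bibitem{fs} C. K. Fong and A. R. Sourour, {\it On the operator identity
$\sum A_kXB_k\equiv0$}, Canad. J. Math. {\bf 31} (1979), 845--857.

\bibitem{ko} H. K\"onig, {\it On the tensor stability of $s$-number ideals},
Math. Ann. {\bf 269} (1984), 77--93.

\bibitem{m} M. Mathieu, {\it Elementary operators on prime $C^*$-algebras II},
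Glasgow Math. J. {\bf 30} (1988), 275--284.

\bibitem{mu} G. J. Murphy, {\it $C^*$-algebras and operator theory}, Academic
Press, 1990.

\bibitem{pi} A. Pietsch, {\it Operator ideals}, North-Holland, 1980.

\bibitem{ps} D. Potapov and F. Sukochev, {\it Operator-Lipschitz functions in
Schatten--von Neumann classes}, Acta Math. {\bf 207} (2011), 375--389. Results
are numbered as in arXiv:0904.4095.

\bibitem{ti} R. M. Timoney, {\it Some formulae for norms of elementary
operators}, J. Operator Theory {\bf 57} (2007), 121--145.

\bibitem{y1} K. Ylinen, {\it Compact and finite-dimensional elements of normed
algebras}, Ann. Acad. Sci. Fenn. Ser. A I, no. 428 (1968).

\bibitem{y2} K. Ylinen, {\it A note on the compact elements of $C^*$-algebras},
Proc. Amer. Math. Soc. {\bf 35} (1972), 305--306.

\end{thebibliography}

\end{document}
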